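\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fL}{\mathfrak L}
\newcommand{\aug}{\mathfrak i}
\newcommand{\cyc}{\sum_{\rm cyc}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\spc}{sp}
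\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\begin{center}
{\LARGE\bf The Finite Basis Problem for Engel Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every variety of $4$-Engel groups is defined by finitely many laws, whereas there are continuum many varieties of $5$-Engel groups. Thus the variety of $n$-Engel groups has the Specht property if and only if $n\le4$. The main step concerns the prime $2$. There we describe long commutators by pair partitions, and we show that a verbal subgroup is controlled by its multilinear part and by its image in a nilpotent-by-abelian quotient.
\end{abstract}

\section*{Introduction}

B.~H.~Neumann asked in the 1930s whether every variety of groups can be defined by finitely many laws. Olshanskii \cite{Ol}, Adian and Vaughan-Lee showed in 1970 that this is not so. Since then, the task has been to find the border between the two kinds of behaviour (see the survey \cite{GK}). A variety is called \emph{Specht} if it and all its subvarieties are finitely based. We find the border for the varieties $\mathfrak E_n$ defined by the Engel laws $[y,{}_nx]=1$.

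\begin{thmstar}[See Theorem \ref{thm:main}]\label{A}
Every variety of $4$-Engel groups is finitely based.
\end{thmstar}

\begin{thmstar}[See Theorem \ref{thm:five}]\label{B}
There are continuum many varieties of $5$-Engel groups of exponent $9$. Consequently, $\mathfrak E_n$ is Specht if and only if $n\le 4$.
\end{thmstar}

Let us compare this with earlier work. Krasilnikov \cite{Kr}, extending Cohen's theorem on metabelian groups \cite{Co}, proved that nilpotent-by-abelian varieties are Specht. This does not cover $\mathfrak E_3$, which contains insoluble groups of exponent $5$ \cite{BM}. The result closest to ours is the recent, computer-assisted theorem of Zhou and Gao \cite{ZG} that the variety of exponent $4$ is Specht. Since Quick \cite{Qu} showed that the $4$-Engel groups form a maximal subvariety of that variety, Theorem \ref{A} implies their theorem (Remark \ref{rem:four}). We do not use it. We do use the structure theory of $4$-Engel groups, as quoted in Theorem \ref{thm:quoted}. Parts of that theory were established by machine, but our own arguments need no computer.

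We now describe the method. Only the primes $2$, $3$ and $5$ matter. At the prime $3$ we show that Krasilnikov's theorem applies. At the other two primes, commutation with generators gives rise to central operators $(a,b)$ which behave like a symmetric bilinear form. Long commutators are then indexed by pair partitions. In characteristic $2$ the model is the three-dimensional simple Lie algebra, which lies behind Razmyslov's insoluble groups of exponent $4$ \cite{Ra}. Its pairings, and the comparison of a relatively free group with its multilinear quotient, are also central to \cite{ZG}. We obtain chain conditions by passing to non-crossing partitions. This is Cohen's method of well-quasi-ordering, with Kruskal's theorem in place of Higman's, as in \cite{Ba}.

The difficulty is to pass from multilinear laws to arbitrary ones. This occupies Sections \ref{sec:diagrams} to \ref{sec:torsion}, and the outcome is the following.

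\begin{thmstar}[See Theorem \ref{thm:torsion}]
Let $G$ be a relatively free $4$-Engel group of countable rank such that $\gamma_8(G)$ is a $2$-group. If the multilinear part of a verbal subgroup $H$ is annihilated by a power of the commutator ideal, then $H\cap\gamma_c(G')=1$ for some $c$.
\end{thmstar}

The laws used for Theorem \ref{B} are built from cycles of commutators. Such cycles were introduced for Lie algebras of characteristic $2$ by Vaughan-Lee \cite{VL}; see also \cite{Ga}.

\section{Preliminaries and notations}

Commutators are left-normed and $[x,y]=x^{-1}y^{-1}xy$. The symbol $\cyc$ denotes a sum over the cyclic permutations of three arguments.

\subsection{Varieties and Engel groups}

A finitely based variety is Specht if and only if its free group of countable rank has the maximal condition on verbal subgroups. We refer to \cite{Ne} for background.

\begin{theorem}[See \cite{Kr}]\label{thm:kras}
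Every variety of groups with nilpotent commutator subgroups is finitely based.
\end{theorem}

\begin{theorem}\label{thm:quoted}
\begin{itemize}
\item[(a)] Every $4$-Engel group is locally nilpotent \cite{HV}.
\item[(b)] If it has no elements of order $2$, $3$ or $5$, its class is at most $7$ \cite{Tr1}.
\item[(c)] In a $4$-Engel group, the normal closure of any element has class at most $4$ \cite{Tr2}.
\item[(d)] $4$-Engel $3$-groups are soluble of bounded derived length \cite{AT}.
\item[(e)] The free $4$-Engel group of exponent $5$ and countable rank is a subdirect product of a nilpotent group and a group satisfying $[y,x,x,x,z]=1$ \cite{NV}.
\end{itemize}
\end{theorem}

\subsection{Supports and linearisation}

Up to the end of Section \ref{sec:odd}, $G$ is a relatively free $4$-Engel group on the \emph{letters} $x_1,x_2,\dots$, which we identify with their indices. We write $\gamma_n=\gamma_n(G)$, and $L=\bigoplus\gamma_n/\gamma_{n+1}$ is the associated Lie ring. The \emph{multidegree} of a commutator or word records how often each letter occurs, and $\epsilon_i$ is the multidegree of $x_i$. The \emph{support} is the set of letters which occur. The \emph{excess} is the degree minus the size of the support. \emph{New} letters are distinct letters which have not been used so far.

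Let $G[S]$ consist of the elements of $\langle x_i: i\in S\rangle$ which are killed by each deletion $\varepsilon_i:x_i\mapsto1$, $i\in S$. The deletions grade $L$ by support. By local nilpotency, $G[S]\cap\gamma_n$ is therefore generated by the commutators with support $S$ and weight at least $n$. Since $g=(g\varepsilon_i(g)^{-1})\varepsilon_i(g)$, a subgroup $H$ which is invariant under deletions is generated by the groups $H\cap G[S]$. Two nested verbal subgroups with the same leading terms in $L$ coincide.

\begin{lemma}\label{lem:family}
Let $Y_S\le G[S]$ satisfy $[Y_S,G[T]]\le Y_{S\cup T}$ for all $S,T$. Then the $Y_S$ generate a normal subgroup $Y$, and $Y\cap G[S]=Y_S$.
\end{lemma}
\begin{proof}
Normality is clear. List the subsets $T_1,\dots,T_m=S$ of $S$ by increasing size. By descending induction, $Y_{T_j}\cdots Y_{T_m}$ is a normal subgroup of $\langle x_i:i\in S\rangle$. So $g\in Y\cap G[S]$ is a product $y_1\cdots y_m$ with $y_j\in Y_{T_j}$. Retracting successively onto the letters of $T_1,\dots,T_{m-1}$ gives $y_j=1$ for $j<m$.
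\end{proof}

Fix $e\ge1$ and let $K_e$ be generated by the groups $G[S]\cap\gamma_{|S|+e}$. Put
\[
W=\bigoplus_{|S|\ge e}W_S,\qquad W_S=G[S]/(G[S]\cap\gamma_{|S|+e}).
\]
For $|S|\ge e$, the groups $W_T$ with $T\supseteq S$ commute in $G/K_e$, and their direct sum is normal there. Hence $W$ is a $G$-module. The commutators of excess at least $j$ span a submodule $W^j$, and $W^e=0$. For $e=1$ we obtain the multilinear part $\Lambda=\bigoplus\Lambda(S)$ of $L$. For a verbal subgroup $H$, the images of the groups $H\cap G[S]$ form its \emph{multilinear part} $\Lambda_H\subseteq\Lambda$.

Given a multidegree $\lambda$ with support $S$, choose disjoint \emph{blocks} $I_i$ of $\lambda_i$ letters, with union $I$. We write $N_B$ for the sum of all permutations of a set $B$, and we put $N_i=N_{I_i}$ and $N_\lambda=\prod N_i$. The \emph{specialisation} $\spc$ replaces each letter of $I_i$ by $x_i$. The \emph{linearisation} $\lin_\lambda(w)\in\Lambda(I)$ is obtained by replacing $x_i$ in $w$ by the product of the letters of $I_i$, and then applying $g\mapsto g\varepsilon_j(g)^{-1}$ for all $j\in I$. It maps $H$ into $\Lambda_H$. Expanding commutators modulo $K_1$ gives the following rules, for $|I|\ge3$.
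\begin{itemize}
\item Factors of $w$ whose multidegree is not at most $\lambda$ may be omitted.
\item $\lin_\lambda$ is additive on $G[S]\cap\gamma_{|I|-1}$.
\item $\lin_\lambda(\spc g)=N_\lambda g$ for $g\in G[I]$.
\end{itemize}

For $g\in G[I\cup\{x\}]$, the \emph{deviation} $\dev g\in\Lambda(I\cup\{a,b\})$ is the linearisation which replaces $x$ by $ab$ and keeps the other letters. Let $\iota$ exchange $a$ and $b$, and let $g_1(x)$ be the image of $g$ in $\Lambda$. From $ab=ba[a,b]$ we get
\begin{equation}\label{eq:dev}
(1-\iota)\dev g=g_1([a,b]).
\end{equation}

\subsection{Operators}

The ring $\cT=\Z\langle X_1,X_2,\dots\rangle$ acts on $L$ by $fX_i=[f,x_i]$. It acts on abelian normal sections by $X_i=x_i-1$. Let $\aug$ and $\fc$ be the ideals generated by the $X_i$ and by the $[X_i,X_j]$. An element of a $\cT$-module is \emph{torsion} if a power of $\fc$ kills it.

Let $\Ann$ be the ideal of polynomials which kill all abelian normal sections of groups in the variety of $G$, for all values of the $x_i$. It contains $X_i^4$, so every element of $G$ acts as a polynomial. Put $y_k=[y,{}_kx]$. Expanding $[y,{}_4xm]=1$, for $m$ in an abelian normal subgroup, gives
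\begin{equation}\label{eq:fox}
D(x,y):=\sum_{k=0}^3(1-y_k^x)(x-y_{k+2})\cdots(x-y_4)\in\Ann .
\end{equation}
A polynomial $\rho$, homogeneous in degree and support, is a \emph{leading relation} if it is congruent modulo $\Ann$ to a combination of longer words with the same support.

\begin{lemma}\label{lem:rel}
\begin{itemize}
\item[(a)] A leading relation $\rho$ kills $L_n$ for $n>\deg\rho$. If it is multilinear, it kills $L$. A multilinear leading relation of the sections of exponent $p$ kills $L/pL$.
\item[(b)] If $z\rho=0$ in $L$ for a new letter $z$, then $\rho$ is a leading relation.
\item[(c)] Let $\rho$ be multilinear with $L\rho\subseteq2L$. If $\rho'$ arises by substituting Lie monomials or squares $X_i^2$ for the variables, then $L_n\rho'\subseteq2L$ for $n>\deg\rho'$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), use the section $\gamma_n/\gamma_{2n}$. In the multilinear case use the normal closure of a new letter in $G/K_1$, or its quotient by $p$-th powers. For (b), lift the relation to $G$ and discard the commutators which contain $z$ twice.

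In (c), $\Ann$ contains an element $q=\rho+2\rho_1+(\text{longer words})$, and all its words contain a given variable $X$. Substituting $x^2$ shows that $q(2X+X^2)-2q(X)\in\Ann$. This element has no terms of degree $\deg\rho$, and its part of the next degree is $\rho(X^2)$ modulo $2$. Repeat this for the other squares. Then substitute commutators and identify letters.
\end{proof}

\section{Pairings in characteristic two}\label{sec:U}

In this section we work over $\F_2$. A \emph{monomial} is a Lie monomial in the $X_i$ or a square $X_i^2$. It is \emph{short} if its degree is at most $4$. Note that $[a,X^2]=[[a,X],X]$. Let $s(a,b,c)$ be the sum of the six products of $a,b,c$. With $\{i,j,k,l\}=\{1,2,3,4\}$, put
\[
r(a_1,\dots,a_4)=\sum_{i<j}s(a_ia_j,a_k,a_l),\qquad m_{ab}(y)=aby+ayb+yab .
\]

\begin{definition}
The algebra $U$ is the quotient of $\cT/2\cT$ by the relations $s=0$ and $r=0$ for monomials of degree at most $8$, and by
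\begin{equation}\label{eq:cubes}
X^3Z=0,\qquad m_{XX}(Y)Z=m_{YY}(X)Z\qquad\text{for all generators }X,Y,Z.
\end{equation}
\end{definition}

\subsection{Central operators}

The relation $s=0$ says that $m_{ab}=m_{ba}$, and also that $xyz+zyx=[[x,z],y]$. Put $\Gamma_{abc}(x)=\cyc[a,b]xc$. The sum of all $24$ products of $a,b,c,x$ vanishes, and so do the sums of those which begin, or end, with $x$. Hence $\Gamma_{abc}(x)=\cyc cx[a,b]$. Using $s=0$ again,
\begin{equation}\label{eq:Gamma}
\Gamma_{abc}(x)=\cyc[a,b][x,c]=\cyc[x,c][a,b]=\cyc[[a,b],x]c=\cyc c[[a,b],x].
\end{equation}

\begin{lemma}
For short monomials, the following equalities hold in $U$:
\[
\Gamma_{aby}(x)z=x\Gamma_{aby}(z),\qquad
P_{ab}(x,y):=xm_{ab}(y)+\Gamma_{aby}(x)=m_{ab}(x)y+\Gamma_{abx}(y).
\]
Consequently $P_{ab}(x,y)z=xP_{ab}(y,z)$.
\end{lemma}
\begin{proof}
The coefficient of a word in $r$ is its number of ascents. Counting ascents in the sum $r(c,x,y,z)+r(c,y,z,x)+r(c,z,x,y)+c\,s(x,y,z)$ gives
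\begin{equation}\label{eq:six}
x[c,y]z+y[c,z]x+z[c,x]y=0.
\end{equation}
Take $c=[a,b]$ and sum cyclically over $a,b,y$. The first term disappears by the Jacobi identity, and \eqref{eq:Gamma} gives the first assertion. Next, \eqref{eq:six} yields
\[
xm_{ab}(y)+m_{ba}(x)y=x[a,b]y+x[a,y]b+b[a,x]y=x[a,b]y+y[a,b]x=[[x,y],[a,b]].
\]
By the first two expressions in \eqref{eq:Gamma}, this equals $\Gamma_{aby}(x)+\Gamma_{abx}(y)$.
\end{proof}

We define two operators on long words. The \emph{pairing} $(a,b)$ replaces two adjacent generators $XY$ by $P_{ab}(X,Y)$. The operator $\delta(a,b,c)$ replaces one generator $X$ by $\Gamma_{abc}(X)$. By the lemma, the place does not matter. The relations of $U$ have bounded degree, so we can act away from any given relation. Hence these operators are well defined on $U_{\ge n}$ for large $n$, and they commute with each other and with multiplications. Polynomials in them are called \emph{scalars}.

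Let $\hat U$ be the algebra generated by the scalars and the right multiplications, where operators are identified if they agree in all large degrees. A scalar $\sigma$ vanishes as soon as $\sigma X=0$ for every generator $X$. The definitions give, for short monomials,
\begin{align}
m_{ab}(y)&=(a,b)y+\delta(a,b,y),\label{eq:m}\\
xyz+zyx=[[x,z],y]&=(x,y)z+(y,z)x,\label{eq:triple}\\
\Gamma_{abc}(z)=\delta(a,b,c)z&=\cyc(z,a)[b,c].\label{eq:delta}
\end{align}
Indeed, \eqref{eq:triple} is $m_{xy}(z)+m_{zy}(x)$, and \eqref{eq:delta} follows from it and \eqref{eq:Gamma}.

Applying $v\mapsto vyz+zyv$ to a relation $\sum\sigma_iv_i=0$ with scalar coefficients gives $\sum\sigma_i(v_i,y)=0$. Commuting $(a,b)xy=P_{ab}(x,y)$ with $z$ gives $([a,z],b)=(a,[b,z])$. So the pairing is an invariant symmetric form, linear over the scalars, on the Lie algebra $\fL$ spanned over the scalars by the $X_i$ and the $[X_i,X_j]$. Put
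\[
d(a,b,c)=([a,b],c),\qquad \tau(a,b;x,y)=([a,b],[x,y])=(a,x)(b,y)+(a,y)(b,x).
\]
The form $d$ is symmetric. Expanding each of $[[c,[x,y]],[a,b]]$ and $[[a,b],[c,z]]$ in two ways by \eqref{eq:triple}, we find
\begin{align}
d(a,b,c)[x,y]&=\cyc\tau(a,b;x,y)c=\delta(a,b,c)[x,y],\label{eq:gram}\\
d(a,b,c)z&=\cyc d(a,b,z)c.\label{eq:cramer}
\end{align}
The last equality in \eqref{eq:gram} comes from \eqref{eq:delta}.

\subsection{The structure of the algebra $U$}

Let $A$ be the algebra generated by the pairings of generators. Let $\fp$ be its ideal generated by the values of $\tau$ on generators.

\begin{proposition}\label{prop:U}
The following statements hold in $\hat U$.
\begin{itemize}
\item[(a)] $\tau(a,b;x,y)$ is right multiplication by a multilinear polynomial $t\in\fc$. Every element of $\fp$ is right multiplication by an element of $\fc$.
\item[(b)] Every word is a sum of terms $\sigma u$ of the same multidegree, where $\sigma$ is a product of pairings of generators and $u$ is a word of length at most $3$.
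\item[(c)] All $4\times4$ determinants $\det((a_i,b_j))$ of generators vanish.
\item[(d)] $\fc^5\subseteq\fp\hat U$.
\item[(e)] Given $k$, every word of sufficiently large excess is a sum of terms of $\fp^k\hat U$ of the same multidegree.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $c=[a,b]$. By \eqref{eq:triple} and \eqref{eq:delta},
\[
\tau z=(z,c)[x,y]+[[z,[x,y]],c]=\delta(c,x,y)z.
\]
By \eqref{eq:m} we may therefore take $t=m_{xy}(c)+P_{xy}(a,b)+P_{xy}(b,a)$. Pairings preserve $\fc$, because $P_{ab}(x,y)\equiv abxy$ modulo $\fc$.

(b) Consider words in four generators, modulo the terms $\sigma u$ with $\sigma\ne1$. By \eqref{eq:triple}, $c=[a,b]$ commutes with $x$ and $y$. Since $m_{xy}(c)=(x,y)c+\tau$, we get $xyc\equiv xcy\equiv cxy\equiv0$. So all $24$ words are congruent. They vanish because $xm_{ab}(y)\equiv0$. Now use induction on the length.

(c) Pairing \eqref{eq:gram} with $z$ shows that $d(a,b,c)d(x,y,z)$ is the $3\times3$ determinant of pairings. Expand the $4\times4$ determinant along a column and use \eqref{eq:cramer}.

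(d) Let $\mathfrak d$ be the ideal of $\hat U$ generated by $\fp$ and the values of $d$ on generators. Put $\fL'=[\fL,\fL]$. Then $(\fL',\fL)\subseteq\mathfrak d$, so $[\fL',\fL']\subseteq\mathfrak d$ by \eqref{eq:triple}. For $\ell_i\in\fL'$, equations \eqref{eq:m} and \eqref{eq:Gamma} give $\ell_1\ell_2\ell_3\ell_4\equiv\delta(\ell_1,\ell_2,\ell_3)\ell_4\equiv0$ modulo $\mathfrak d$. Finally $\mathfrak d\fL'\subseteq\fp\hat U$ by \eqref{eq:gram}, and $\fc\subseteq\fL'\hat U=\hat U\fL'$.

(e) We have $m_{XX}(Y)=(X,X)Y$. By \eqref{eq:cubes}, the expression $(X,X)YZZ'$ is symmetric in $X,Y,Z$, and it vanishes for $Y=Z$. Hence $(X,X)\fc\,\aug=0$ and $(X,X)(Y,Y)=0$. A product of pairings of large excess contains $k+1$ separate factors of the form $(X,X)$ or $(p,X)(X,q)$. The latter is congruent to $(X,X)(p,q)$ modulo $\fp$. So the product lies in $\fp^k$, and (b) finishes the proof.
\end{proof}

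Up to renaming letters, the proof uses only finitely many identities. We fix $n_0$ such that all of them hold on $U_{\ge n_0}$. We also fix a multilinear lift of $t$ to $\fc\subseteq\cT$.

\section{Chain conditions for pair partitions}\label{sec:noether}

Let $\Sigma$ be the symmetric group of $\Omega=\{3,4,\dots\}$. Consider finitely many $\Sigma$-orbits of injective tuples in $\Omega$, where repetitions of orbits are allowed. The associated \emph{free module} $P$ over a field has a basis of monomials, each consisting of such a tuple and a pair partition of a finite set disjoint from it. The operator $(i,j)$ adjoins a pair, and it acts as zero if $i$ or $j$ is already used. In $P[\theta]$ the monomials may also contain singletons $\theta_i$, which act in the same manner. Submodules are understood to be $\Sigma$-invariant and graded by support. The \emph{Pl\"ucker elements} are $(i,j)(k,l)+(i,k)(j,l)+(i,l)(j,k)$.

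\begin{lemma}\label{lem:kruskal}
Let $h$ be an indeterminate. The submodules of $P[\theta][h]$ which contain all multiples of Pl\"ucker elements satisfy the maximal condition.
\end{lemma}
\begin{proof}
Read the support of a monomial from left to right. Write an opening or closing bracket at each end of a pair, $\theta$ at a singleton, and the position at an entry of the tuple. Together with the orbit and the exponent of $h$, this is the \emph{shape} of the monomial. Order the shapes on a given support by exponent, by orbit, and then lexicographically, an opening bracket being larger than a closing one. This is a well-order. It is preserved by increasing maps and by multiplication with a monomial of disjoint support.

For $i<j<k<l$, the products $(i,k)(j,l)$ and $(i,l)(j,k)$ have the same shape, and $(i,j)(k,l)$ has a smaller one. So, modulo Pl\"ucker elements and smaller shapes, each monomial equals the unique non-crossing monomial of its shape, up to sign. Hence two nested submodules with the same leading shapes coincide.

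A non-crossing monomial is a power of $h$ times a plane forest with labels in a finite set. By Kruskal's theorem \cite{Ku}, every infinite sequence of them has a term which is a multiple of the image of an earlier term under an increasing map. Thus the sets of leading shapes stabilise.
\end{proof}

Now let the field be $\F_2$. Let $\fm$ be the ideal of operators generated by the $4\times4$ determinants, and define $\fp$ as before.

\begin{lemma}\label{lem:AR}
Every submodule $M$ with $\fm P\subseteq M\subseteq P$ is finitely generated. Moreover, $M\cap\fp^cP\subseteq\fp M+\fm P$ for some $c$.
\end{lemma}
\begin{proof}
Let $R:P[\theta]\to P$ replace a set of singletons by the sum of all its pair partitions. This retraction commutes with the pairings and with $\Sigma$. We use the new variables $\langle i,j\rangle=(i,j)+\theta_i\theta_j$. Let $Q$ consist of the multiples of their Pl\"ucker elements.

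Such an element is the sum over all ways of pairing some of its four indices and leaving the others as singletons. Multiply it by further singletons and apply $R$. A pair partition with $n$ pairs among the four indices then occurs $2^n$ times. Those with $n=0$ add up to an element of $\fm$. Hence $R(Q)\subseteq\fm P$. So the submodule $\tilde M$ generated by $M$ and $Q$ satisfies $R(\tilde M)=M$, and the first assertion follows from Lemma \ref{lem:kruskal}.

Grade $P[\theta]$ by the number of factors $\langle i,j\rangle$, and let $\fb$ be the ideal of these factors. Then $\fp\subseteq\fb$. The elements $\sum_{j\ge c}f_jh^{j-c}$ with $\sum_{j\ge c}f_j\in\tilde M$ span a submodule of $P[\theta][h]$. It is generated by finitely many of them. If $c$ exceeds their values of $c$, comparing degrees and setting $h=1$ gives $\tilde M\cap\fb^cP[\theta]\subseteq\fb\tilde M$. Finally, $R$ maps a multiple of $\langle i,j\rangle$ to a sum of an even number of pair partitions, and such a sum lies in $\fp$. Thus $R(\fb\tilde M)\subseteq\fp M+\fm P$.
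\end{proof}

From now on, a \emph{module} is a $\cT$-module $M=\bigoplus M_S$ with $M_SX_i\subseteq M_{S\cup\{i\}}$ and a compatible action of $\Sigma$. We require that permutations fixing $S$ pointwise fix $M_S$. We call $M$ \emph{almost Noetherian} if every submodule $M_1$ has a finitely generated submodule containing $M_1\aug^k$ for some $k$. This property passes to subquotients and to extensions. It implies that a single power of $\fc$ kills the submodule $M_{\rm tor}$ spanned by the homogeneous torsion elements.

\begin{proposition}\label{prop:AR}
Let $Y$ be spanned over $\F_2$ by finitely many $\Sigma$-orbits of words, with repetitions allowed. Let $M$ be a quotient of $Y\otimes U$ in which all terms of excess greater than some $j$ vanish. Then $M$ is almost Noetherian, and $M_{\rm tor}\cap M\fc^c=0$ for some $c$.
\end{proposition}
\begin{proof}
Let $E$ be $Y\otimes U_{\ge n_0}$ modulo excess greater than $j$. Let the pairings of letters in $\Omega$ act on $E$ when their letters are new, and as zero otherwise. In a term of excess at most $j$, only boundedly many pairings meet a repeated letter or one of the letters $1,2$. So Proposition \ref{prop:U}(b),(c) shows that $E$ is a quotient of some $P/\fm P$. By (d), for each $k$ we have $E\fc^c\subseteq\fp^kE$ for some $c$.

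Let $E_1$ be a $\cT$-submodule of $E$. By Lemma \ref{lem:AR}, its closure under the pairings is generated by finitely many elements of $E_1$. A product of pairings times two generators lies in $U$. So the $\cT$-module generated by these elements contains $E_1\aug^2$. The lemma and Proposition \ref{prop:U}(a) also give $E_1\cap E\fc^c\subseteq E_1\fc$ for some $c$. By iteration, $E_1\fc$ may be replaced by $E_1\fc^k$. Apply this to the preimage of $M_{\rm tor}$.
\end{proof}

\section{A calculus of diagrams}\label{sec:diagrams}

In Sections \ref{sec:diagrams} to \ref{sec:torsion} we assume that $\gamma_8$ is a $2$-group. Then a fixed power of $2$, namely the order of $[x_1,\dots,x_8]$, kills $L_{\ge8}$.

\subsection{From commutators to diagrams}

Put $u=x-1$ and $Y=y-1$. Every term of \eqref{eq:fox} contains $Y$ and at least three factors $u$. Let $\alpha$ be conjugation by $x$ and $\beta$ right multiplication by $x$. Modulo $2$, the part which is linear in $Y$ equals
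\[
\alpha\sum_{k=0}^3(\alpha+1)^k(\beta+1)^{3-k}Y=\alpha(\alpha+\beta)^3Y=x^{-4}u^3Yx^4 .
\]
Substitute a product of one, two, three or four letters for $x$, and take the part of full support. Modulo $2$, the resulting leading relations are those of \eqref{eq:cubes}, $sY$ and $rY$. So Lemma \ref{lem:rel} shows that $U$ acts in large degrees on $L/Z$, where $Z=\{f:f\aug\subseteq2L\}$.

Let $w_k=wt_1\cdots t_k$, where $w$ is a word of fixed large length, the $t_i$ are copies of $t$, and all letters are new. Let $L^*\supseteq2L$ be an ideal which is invariant under substitutions. By Proposition \ref{prop:U}(a),(d),
\begin{equation}\label{eq:tail}
f\fc^c\subseteq L^*\text{ for some }c\quad\Longleftrightarrow\quad fw_k\in L^*\text{ for some }k .
\end{equation}
If this property holds for some $fw_k$, then it holds for $f$.

Let $\bar L$ be the quotient of $L/2L$ by its torsion elements. A scalar times two generators lies in $U$, so $\hat U$ acts on $\bar L$ in large degrees. Let $\bar U$ be its image, where we again identify operators which agree in all large degrees. In $\bar U$ we have $X^3=(X,X)=0$, and $\delta=d$ by \eqref{eq:gram}. After multiplication by a long word, a multilinear relation in $\bar U$ is a polynomial identity. By Lemma \ref{lem:rel}(c), it survives the substitution of monomials for letters. A factor $\tau$ in new letters may be cancelled. So may a factor $\delta$, since substituting a commutator turns it into $\tau$.

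A \emph{diagram} on a set $I$ of letters is an expression $\sigma z$ or $\sigma[y,z]$, where $\sigma$ is a product of pairings and each letter of $I$ occurs once. Let $\cV(I)\subseteq\bar U$ be the span of the diagrams. We omit $I$ when it is understood. Diagrams are linear over the scalars in each letter.

\begin{lemma}\label{lem:ad}
The map $\ad:L\to\bar U$ induces an injection on $\bar L$. It maps $\Lambda$ into $\cV$, and $\ad(ft)=\tau\ad f$. The image of $\Lambda$ contains $\fp\cV$.
\end{lemma}
\begin{proof}
Let $\cT$ act on $\cV$ by commutation. From \eqref{eq:triple} and \eqref{eq:delta} we obtain
\[
f\cdot m_{ab}(y)=(a,b)[f,y]+\delta(a,b,y)f,\qquad
f\cdot\Gamma_{abc}(x)=\cyc(f,[x,c])[a,b]=\delta(a,b,c)[f,x].
\]
So $P_{ab}(x,y)$ acts as $(a,b)xy$, and $t$ acts as $\tau$. This proves the last two assertions. Suppose that $\ad f=0$. Then $fw$ commutes in $\bar L$ with all elements of large degree, in particular with $zt_1\cdots t_k$. So $fw_kz=0$ in $\bar L$, and $f=0$ there by \eqref{eq:tail}.
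\end{proof}

We will suppress $\ad$ from the notation. For each $k$, Proposition \ref{prop:U}(d) shows that $\Lambda\fc^c$ maps into $\fp^k\cV$ when $c$ is large.

\begin{lemma}\label{lem:onto}
$\fp^4\cV(I\cup\{a,b\})\subseteq\dev G[I\cup\{x\}]+(a,b)\cV$.
\end{lemma}
\begin{proof}
Two of four factors $\tau$ avoid $a$ and $b$. By \eqref{eq:gram}, with a commutator as one argument of $d$, the product $\tau[a,b]$ is a sum of terms in which $a$ or $b$ is paired with a letter. So it suffices to treat $\tau(b,p)F(a)$ and $\tau(a,p)F(b)$ with $p\in I$. Lift $\tau F$ to a multilinear group word $f$. The deviation of $f([p,x])$ is
\[
\tau F([p,a,b])=\tau(b,p)F(a)+\tau(a,b)F(p).
\]
For the other case use $f([p,x^{-1}])$.
\end{proof}

\subsection{Contraction and symmetrisation}

For $F\in\cV$ with two distinguished letters $a,b$, define the \emph{contraction} $F^\circ$ by
\begin{equation}\label{eq:contr}
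\delta(p,q,z)F^\circ=\cyc F([p,q],z).
\end{equation}
It is unique, because $\delta$ can be cancelled. It exists by \eqref{eq:delta} and \eqref{eq:cramer}: it maps $(a,p)F'(b)$ and $(b,p)F'(a)$ to $F'(p)$, it maps $(a,b)v$ to $v$, and it kills $\sigma[a,b]$. Hence $F\mapsto(a,b)F^\circ$ is a projection onto $(a,b)\cV$. This projection kills $(1+\iota)\cV$ and commutes with operations on the other letters.

Let $g\in\cV$ and let $Y$ be a generator. For a block $B=\{y,y'\}$ there is $F\in\cV$ with
\begin{equation}\label{eq:two}
N_Bg=F([y,y']),\qquad g(Y,Y)=F(Y^2).
\end{equation}
For $g=(y,p)F'(y')$ take $F(z)=F'([z,p])$, and use $[Y^2,p]=(p,Y)Y$. For $(y,y')v$ and $\sigma[y,y']$ take $F=0$. By \eqref{eq:delta}, $F([y,y'])=0$ implies $F=0$.

Next, \eqref{eq:triple} and $Y^3=0$ give $(p,Y^2)Y=(Y,Y^2)p=(p,Y)Y^2$. So for $B=\{y,y',y''\}$, contracting the merged letter of $F$ with $y''$, we get
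\begin{equation}\label{eq:three}
N_Bg=\delta(y,y',y'')F^\circ,\qquad g(Y,Y,Y)=(Y,Y^2)F^\circ .
\end{equation}
For $|B|=4$ we deduce $N_Bg=0$ from \eqref{eq:cramer}. We also have $g(Y,Y,Y,Y)=0$, because $(Y,Y^2)Y=(Y,Y)Y^2=0$. Applying these formulas to all blocks gives the following.

\begin{lemma}\label{lem:detect}
If $g\in\Lambda(I)$ and $N_\lambda g=0$ in $\cV$, then $\spc g=0$ in $\bar L$.\qed
\end{lemma}

In the next two lemmas, $I$ is divided into blocks of size at most $3$.

\begin{lemma}\label{lem:distr}
\begin{itemize}
\item[(a)] On $\cV(I\cup\{a,b\})/(a,b)\cV$ we have $\ker N_\lambda=\sum_i\ker N_i$.
\item[(b)] If all blocks have size $3$, then $\cV(I)=\sum_i\ker N_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $F(z,a,b)\in\cV$, and let $F^\circ(a)$ be its contraction in $z,b$. For $B=\{y,y'\}$, equations \eqref{eq:contr} and \eqref{eq:delta} give
\[
F([y,y'],a,b)=N_B\bigl(F([y',b],a,y)+(a,y)F^\circ([y',b])\bigr)+(a,b)F^\circ([y,y']).
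\]
Applied to $(z,y'')F'$, the same formula gives a preimage of $\delta(y,y',y'')F'$ under the symmetriser of three letters, modulo $(a,b)\cV$. The quotient by $(a,b)\cV$ is a direct summand. So by \eqref{eq:two} and \eqref{eq:three}, each $N_i$ has a linear section $\phi_i$, defined on its image in the quotient, which commutes with the permutations of the other blocks. Write $N_\lambda=N_1N'$. If $N_\lambda g=0$, then $g-\phi_1N_1g\in\ker N_1$ and $\phi_1N_1g\in\ker N'$. Conclude by induction.

(b) Let $\{a,b,c\}$ be the first block. Modulo $\ker N_1$ we may replace $g$ by the sum of its three cyclic permutations in $a,b,c$. By \eqref{eq:three}, $N'g$ is then $0$ or $\Delta\cyc(a,b)c$, where $\Delta$ is the product of the values of $\delta$ on the other blocks. The sections give $g'$ with $N'g'\equiv\Delta\,(a,c)b$ modulo $(a,b)\cV$. So $N'$ kills $g$ or $g+(1+\iota)g'$ in the quotient. Now apply (a), and note that $N_1$ kills $(1+\iota)g'$ and $(a,b)\cV$.
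\end{proof}

\begin{lemma}\label{lem:deepdistr}
Let $\cC$ be $\cV(I)$ or $\cV(I\cup\{a,b\})/(a,b)\cV$. If the number of blocks of size $2$ or $3$ is large enough in terms of $k$, then
\[
\fp^k\cC\cap\sum_i\ker N_i=\sum_i(\fp^k\cC\cap\ker N_i).
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $\cC_0$. Fix two letters $y_i,y_i'$ in each of these blocks. A set $J$ of such blocks is \emph{admissible} for a diagram $v$ if its fixed letters lie in pairings of $v$, and no pairing joins fixed letters of two different blocks of $J$. We form $\pi_Jv$ as follows. For each $i\in J$, replace $(y_i,y_i')$ by $0$, and replace $(y_i,p)(y_i',q)$ by
\[
(y_i,p)(y_i',q)+(y_i,y_i')(p,q)\in\fp .
\]
Each replacement adds an element of $\ker N_i$.

A block conflicts with at most two others. So there are admissible sets of size $k$ which avoid any bounded part of $v$. For $|J|=k$, the class of $\pi_Jv$ in $\fp^k\cC/\cC_0$ does not change when $J$ is enlarged. Comparing two choices with a third one, which avoids both, shows that the class does not depend on $J$. This defines a linear map $\pi$ on formal sums of diagrams.

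For a block $B$ of size $1$, $2$ or $3$, consider the formal sums which $N_B$ maps to zero in $\cC$, letting the other letters vary. They form a submodule as in Lemma \ref{lem:AR}. So they are spanned by products $\sigma g$, where $\sigma$ is a product of pairings and $g$ is such a sum on boundedly many letters. Choosing $J$ inside $\sigma$ shows that $\pi(\sigma g)=0$. Hence $\pi$ is defined on $\cC$ and kills every $\ker N_i$. On $\fp^k\cC$ it is the quotient map, as one sees by choosing $J$ away from the $k$ factors $\tau$.
\end{proof}

\section{The deep part of the Lie ring}\label{sec:deep}

So far, the relations of $U$ hold only modulo $Z$. We now show that they hold exactly on $L\fc^k$, for large $k$.

\begin{lemma}\label{lem:two}
$2L\fc^c=0$ for some $c$. Hence the kernel of $L\to\bar L$ consists of the torsion elements.
\end{lemma}
\begin{proof}
Write $f\approx0$ if $fw_k\in4L$ for some $k$. Let $\cJ$ be the set of $v\in\cV$ such that $\tau v$, with $\tau$ in new letters, is the image of some $f\in\Lambda$ with $2f\approx0$. Apply \eqref{eq:tail} to $L^*=\{f:2f\in4L\}$. It shows that the choice of $f$ does not matter. It also shows that $\cJ$ is closed under sums, substitutions, multiplication by scalars and cancellation of $\tau$. So $\cJ$ is closed under contraction.

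We claim that $N_Bg\approx0$ for $g\in\Lambda$ and $B=\{y_1,\dots,y_4\}$. As $N_Bg$ vanishes in $\cV$, we have $N_Bgw_k=2f$ for some $k$ and $f$. By Theorem \ref{thm:quoted}(c), symmetrisers of five letters kill $\Lambda$. Multiply $gw_k$ by a polynomial which represents $\tau\cdot(y_5,p)$, and symmetrise in $y_1,\dots,y_5$. This gives
\[
(y_5,p)f+\sum_{j=1}^4(y_j,p)\,f|_{y_j\mapsto y_5}\in\cJ .
\]
Contracting $y_5$ and $p$ yields $f\in\cJ$, which proves the claim.

Next let $T,T'$ be disjoint triples of letters and $v=N_TN_{T'}g$. For a triple $C\subseteq T\cup T'$, let $v_C$ be the image of $v$ under a permutation of the six letters which takes $T$ to $C$. Inclusion and exclusion gives
\[
v_{T'}=\sum_{T\subseteq B\subseteq T\cup T'}(-1)^{|B|}\sum_{C\subseteq B}v_C .
\]
The inner sum lies in $N_B\Lambda$. So the claim implies $v_{T'}\approx-v$.

Choose $\Phi\in\Lambda$ with image $\tau(p_1,p_1')(p_2,p_2')(p_3,p_3')z$. For $p_i$ we substitute either a commutator $[a_i,b_i]$, or $N_T[a_i,y,y',b_i,y'']$ where $T=\{y,y',y''\}$. In the second case we say that $T$ sits at $i$. In $\cV$ this multiplies the commutator by $\delta(T)$. Let $\Phi_i$ have $T$ at $i$, and let $\Phi_{ij}$ have $T$ at $i$ and $T'$ at $j$. We have seen that $\Phi_{ji}\approx-\Phi_{ij}$.

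Multiply all these elements by one long $w_k$, so that $\Phi_{ij}+\Phi_{ji}\in4\Lambda$. Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. We may assume that $\Phi_i-\Phi_l=2\kappa_j$, even before we substitute for $p_j$. Hence $\Phi_{ij}-\Phi_{lj}=2\kappa_j'$, where $\kappa_j'=\delta(T')\kappa_j$ in $\cV$. Since $2\sum\kappa_j=0$, we have $\sum\kappa_j'\in\cJ$. On the other hand,
\[
2\sum\kappa_j'\equiv2(\Phi_{12}+\Phi_{23}+\Phi_{31})\pmod{4\Lambda}.
\]
The three elements on the right have the same image in $\cV$, which is $z$ times a product of factors $\tau$ and $\delta$. Cancelling them gives $z\in\cJ$. So $2L\fc^c\subseteq4L$ for some $c$, and iteration proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sym}
If $v\in\cV$ is symmetric in $a,b$, then $\tau_1\cdots\tau_kv\in(1+\iota)\cV+(a,b)\cV$ for some $k$, where the $\tau_i$ involve new letters.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:onto} we may assume that $v=\dev g$. By \eqref{eq:dev}, the multilinear term $g_1$ vanishes in $\cV$, so it is torsion. Hence $gt_1\cdots t_k$ is a product of commutators of positive excess, for large $k$. Its deviation lies in $(1+\iota)\Lambda$.
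\end{proof}

\begin{proposition}\label{prop:deep}
There is $k_0$ such that $L\fc^{k_0}\rho=0$ for every $\rho\in\cT$ which vanishes in $U$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:two} and \ref{lem:rel}(c) and Proposition \ref{prop:U}(d), it suffices to show that $zt_1\cdots t_k\rho\in2\Lambda$ for some $k$, where $\rho$ is the multilinear polynomial $s$ or $r$.

Apply Proposition \ref{prop:AR} to the multilinear part of $L/Z$. For large $c$, the torsion elements of $\Lambda\fc^c$ lie in $Z$. So each $v\in\fp^{c+1}\cV$ has a preimage in $\Lambda\fc^c$ which is unique modulo $Z$. Its commutator with $f\in\Lambda$ is a well-defined element $\{v,f\}$ of $\Lambda/2\Lambda$.

Expanding $[yz,{}_4x]=1$ gives $[y,x,z,x,x,x]=0$ in $L$. We linearise this in $x$ and take $y\in\Lambda\fc^c$. For $v\in\fp^{c+2}\cV$ and $f,f_1,f_2,f_3\in\Lambda$ we get
\[
\{\delta(f_1,f_2,f_3)v,f\}=\cyc\{\delta(f,f_2,f_3)v,f_1\}.
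\]
On the right, $f$ enters only through scalars. Since $\tau$ is a value of $\delta$, the expression $\omega(\sigma,v,f)=\{\sigma v,f\}$ extends to all $v,f\in\cV$, and scalars may be moved between its arguments. Here and below, $\sigma$ lies in a high power of $\fp$. Distributing $\sigma$ over the arguments, we see that anticommutativity and the Jacobi identity become
\begin{equation}\label{eq:omega}
\omega(\sigma,v,f)=\omega(\sigma,f,v),\qquad\cyc\omega(\sigma,[p_1,p_2],p_3)=0.
\end{equation}

For a multilinear scalar $g(a,b)$, put
\[
\beta(g)=\cyc\cyc\omega\bigl(\sigma\,g([p_1,p_2],[q_1,q_2]),p_3,q_3\bigr).
\]
By \eqref{eq:cramer}, $\beta((v,a)(f,b))=\omega(\sigma\delta\delta',v,f)$, where $\delta=\delta(p_1,p_2,p_3)$ and $\delta'=\delta(q_1,q_2,q_3)$. Every $g$ is a combination of multiples of $(v,a)(f,b)$, $(a,b)$ and $\delta(a,b,p)$. So \eqref{eq:omega} shows that $\beta$ kills all $(1+\iota)g$ and all multiples of $(a,b)$.

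Write $z\rho=\sum[v_i,y_i]$, where $y_i$ is the last letter. This element vanishes in $\cV$. Hence $g=\sum(v_i,a)(y_i,b)$ satisfies $(1+\iota)g=\sum([v_i,y_i],[a,b])=0$. Apply Lemma \ref{lem:sym} to $gp$, for a new letter $p$, and pair the result with a new letter $q$. Applying $\beta$, we obtain $\sum\omega(\sigma\delta\delta'(p,q),v_i,y_i)=0$, where $\sigma$ is a long product of factors $\tau$. Substituting commutators turns $\delta$, $\delta'$ and $(p,q)$ into further factors $\tau$. The resulting equation says that $zt_1\cdots t_k\rho\in2\Lambda$.
\end{proof}

\section{Verbal subgroups at the prime two}\label{sec:torsion}

\subsection{Bounded excess}

\begin{proposition}\label{prop:W}
For every $e$, the module $W$ is almost Noetherian. Every quotient $M$ of $W$ satisfies $M_{\rm tor}\cap M\fc^c=0$ for some $c$.
\end{proposition}
\begin{proof}
Filter $W$ by excess, by powers of $2$, and by the images of $Z$. Apart from small degrees, each factor is killed by $\aug$ or is a subquotient of a module as in Proposition \ref{prop:AR}. This gives the first assertion.

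For the second, divide by a submodule which is maximal among those meeting $M_{\rm tor}$ trivially. We may then assume that every non-zero submodule meets $M_{\rm tor}$, and we have to show that a power of $\fc$ kills $M$. Let $J_j\subseteq\cT$ be the ideal spanned by the words of excess at least $j$. Let $M_j$ be spanned by the homogeneous elements killed by $J_j$, so that $M_e=M$.

By Proposition \ref{prop:deep} and Lemma \ref{lem:rel}(b), $f\rho$ is a leading relation whenever $f\in\fc^{k_0}$ and $\rho$ are homogeneous and $\rho$ vanishes in $U$. So $M_1\fc^{k_0}$ is a $U$-module. It has a finitely generated submodule $M'$ which contains $M_1\fc^{k}$ for some $k$. Since $J_1$ kills $M'$, Proposition \ref{prop:AR} applies to it. Hence $M'\fc^c=0$ for some $c$, and $M_1\fc^n=0$ for some $n$.

The scalars are central. So Proposition \ref{prop:U}(a),(d) gives $n'$ such that $\fc^{n'}u\subseteq Uu\,\fc^n$ in $U$ for every word $u$. Therefore
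\[
\fc^{k_0+n'}J_j\subseteq J_j\fc^n+J_{j+1}+\Ann .
\]
As $M_{j+1}J_j\subseteq M_1$, it follows that $M_{j+1}\fc^{k_0+n'}\subseteq M_j$. Induction on $j$ finishes the proof.
\end{proof}

The next lemma treats two consecutive degrees at once. Take $e=4$, $x=x_1$, $y=x_2$ and $\mu\in\{1,2,3\}$. For $S\ni x,y$, let $\lambda_S$ be the multidegree which is $\mu$ at $y$ and $1$ on the rest of $S$. Let $D_\mu$ be spanned by $W^{\mu+1}$ and the commutators of multidegree $\lambda_S+\epsilon_i$ with $i\in S\setminus\{x\}$. This is a submodule of $W$. For $g\in W_{I\cup\{x\}}$ and a block $B\subseteq I$ of $\mu$ letters, let $g_B$ be obtained by replacing these letters by $y$.

\begin{lemma}\label{lem:local}
There is $k$ such that $g\in W\fc^k$ and $N_B\dev g\in(a,b)\cV$ imply $g_B\in D_\mu$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:W}, it suffices to show that $g_B$ is torsion in $W/D_\mu$. The same proposition gives $l$ such that $\fc^l$ kills all homogeneous torsion elements of $L$ of excess at most $3$. (It gives this for new letters, and we may then identify letters.)

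By \eqref{eq:dev}, $N_Bg_1=0$ in $\cV$. So the term of $g_B$ of excess $\mu-1$ is torsion, by Lemma \ref{lem:detect}. Let $q\in\fc^l$ be homogeneous. If $q$ repeats a letter or involves a letter of $g_B$, then $g_Bq\in W^{\mu+1}$. Otherwise $g'=gq$ satisfies the hypothesis again, and $g'_B\in W^\mu$. Let $S$ be its support, and write its term of excess $\mu$ as $\sum f_\nu$, where $f_\nu$ has multidegree $\nu$.

The element $g_B'$ is a product of commutators of multidegree at least $\lambda_S$. So $\lin_\nu g_B'=0$ unless $\nu=\lambda_S+\epsilon_i$ for some $i$. For $i=x$ we have, in $\cV$,
\[
\lin_\nu g_B'=N_B\dev g'\in(a,b)\cV\cap(1+\iota)\cV=0 .
\]
By Lemma \ref{lem:detect}, every $f_\nu$ is therefore torsion or comes from $D_\mu$. Hence $g_B\fc^{2l}\subseteq D_\mu$.
\end{proof}

\subsection{Large excess}

\begin{lemma}\label{lem:large}
Given $c$, let $f\in L$ be a commutator of multidegree $\lambda$ and sufficiently large excess. Then $f=\spc g$ for some $g\in\Lambda(I)\cap\Lambda\fc^c$. Moreover, $f=0$ if some $\lambda_i\ge4$, or if all $\lambda_i$ on the support equal $3$.
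\end{lemma}
\begin{proof}
We may assume that $c$ is large. Keep the last letter of $f$ aside and apply Proposition \ref{prop:U}(e). This proves the first assertion modulo $2L$. By Lemma \ref{lem:two}, the component $L'$ of $L$ with the degree and support of $f$ then satisfies $2L'=4L'$. So $2L'=0$, and the assertion holds exactly.

Let $g'\in\Lambda\fc^k$, and suppose that $N_Bg'=0$ in $\cV$, where $1\le|B|\le4$. Then $g'_B$ is torsion by Lemma \ref{lem:detect}. If $k$ is large, Proposition \ref{prop:W} gives $g_B'=0$ in $L$. This settles the case $\lambda_i\ge4$. If all blocks have size $3$, Lemmas \ref{lem:distr}(b), \ref{lem:deepdistr} and \ref{lem:ad} give $g_i\in\Lambda\fc^k$ with $g=\sum g_i$ and $N_ig_i=0$ in $\cV$. The case $|B|=1$ shows that $g=\sum g_i$ in $\Lambda$. The case $|B|=3$ shows that $\spc g_i=0$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $H$ be a verbal subgroup such that $\Lambda_H$ is torsion. Then $H\cap K_e=1$ for large $e$.
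\end{proposition}
\begin{proof}
Fix a support $S$. The \emph{anchor} of a multidegree is the first letter of $S$ with multiplicity at most $2$. Let $F_m$ be generated by $G[S]\cap\gamma_{m+1}$ and by the commutators of support $S$ and weight $m$ whose anchor has multiplicity $1$. By local nilpotency, it suffices to prove that $H\cap F_m\le F_{m+1}$ whenever $m-|S|$ exceeds a bound independent of $S$.

Call a multidegree $\lambda$ of weight $m$ \emph{relevant} if its entries are at most $3$ and its anchor $x$ has multiplicity $1$. For such $\lambda$, let $I$ be the union of the blocks of the letters other than $x$. Specialisation maps $G[I\cup\{x\}]$ into $F_m$. If $B$ is one of the blocks and $g_B\in D_{|B|}$, then $\spc g\in F_{m+1}$. Indeed, repeating a letter other than $x$ changes neither the anchor nor its multiplicity.

Let $w\in H\cap F_m$. Apply Lemma \ref{lem:large} in weight $m$, and then to the remainder in weight $m+1$. We obtain
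\[
w\equiv\prod_{\lambda\text{ relevant}}\spc g_\lambda\pmod{F_{m+1}},
\]
where $g_\lambda\in G[I\cup\{x\}]$ represents an element of $W\fc^c$, and $c$ is as large as we wish. Here $g_\lambda$ collects the terms of multidegrees $\lambda$ and $\lambda+\epsilon_x$.

Fix $\lambda$ and put $\nu=\lambda+\epsilon_x$. The map $\lin_\nu$ kills $F_{m+1}$, since the anchor of $\nu$ has multiplicity $2$. For $i\ne x$, the multidegree $\nu-\epsilon_i$ has smaller support or an anchor of multiplicity $2$. So $\lin_\nu$ also kills the other factors. Therefore $N_\lambda\dev g_\lambda=\lin_\nu w$. This lies in $\Lambda_H$, so it vanishes in $\cV$.

Let $k$ be as in Lemma \ref{lem:local}. By Lemmas \ref{lem:distr}(a), \ref{lem:deepdistr} and \ref{lem:onto}, there are $g_i\in W\fc^k$ such that
\[
\dev g_\lambda\equiv\sum_i\dev g_i,\qquad N_i\dev g_i\equiv0\pmod{(a,b)\cV}.
\]
Apply Lemma \ref{lem:local} to each $g_i$, and with $\mu=1$ to $g_\lambda-\sum g_i$. It follows that $\spc g_\lambda\in F_{m+1}$. Hence $w\in F_{m+1}$.
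\end{proof}

\subsection{The maximal condition}

\begin{theorem}\label{thm:torsion}
Let $H$ be a verbal subgroup such that $\Lambda_H$ is torsion. Then $H\cap\gamma_c(G')=1$ for some $c$.
\end{theorem}
\begin{proof}
Take $e$ from Proposition \ref{prop:large}. All linearisations of elements of $H$ are torsion. By Lemma \ref{lem:detect}, so are their leading terms in $L$. Hence a power of $\fc$ kills the image of $H$ in each $W^j/W^{j+1}$, and the groups $H\cap G[S]$ map into $W_{\rm tor}$. Choose $c$ with $W_{\rm tor}\cap W\fc^c=0$.

For $|S|\ge e$, let $Y_S^{(j)}$ be the preimage of $W\fc^j$ in $G[S]$. For smaller $S$, put $Y_S^{(j)}=K_e\cap G[S]$. Lemma \ref{lem:family} gives normal subgroups $Y^{(j)}$, and it shows that $H\cap Y^{(c)}\le H\cap K_e=1$. Elements of $G'$ act on $W$ as elements of $1+\fc$, so $[Y^{(j)},G']\le Y^{(j+1)}$. Since $\gamma_{2e}\le Y^{(0)}$, we conclude that $\gamma_{2e+c}(G')\le Y^{(c)}$.
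\end{proof}

\begin{proposition}\label{prop:p2}
If $\gamma_8$ is a $2$-group, then $G$ has the maximal condition on verbal subgroups.
\end{proposition}
\begin{proof}
Let $H$ be the union of an ascending chain $(H_i)$. Since $\Lambda$ is almost Noetherian, $\Lambda_H\aug^k\subseteq\Lambda_{H_i}$ for some $i$ and $k$. So the multilinear part of $H/H_i$ is torsion. Theorem \ref{thm:torsion}, applied to $G/H_i$, gives $H\cap\gamma_c(G')\le H_i$. By Theorem \ref{thm:kras}, $H\le H_j\gamma_c(G')$ for some $j\ge i$. Hence $H=H_j$.
\end{proof}

\section{The odd primes and the finite basis theorem}\label{sec:odd}

\subsection{The prime three}

\begin{proposition}\label{prop:p3}
If $\gamma_8$ is a $3$-group, then $G'$ is nilpotent.
\end{proposition}
\begin{proof}
Finitely generated nilpotent groups are residually finite, so $G$ is soluble by Theorem \ref{thm:quoted}(d). By Hall's criterion \cite{Ha}, a group $C$ is nilpotent if $C'$ and $C/C''$ are. Going up the derived series, it therefore suffices to show that $C'$ acts nilpotently on $C''$, for every $C$ of derived length at most $3$ in the variety of $G$. The group $C''$ has a finite $C$-invariant series whose factors are central or of exponent $3$. So the following claim is enough.

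\emph{Let a finite metabelian $4$-Engel $3$-group $Q$ of units span an $\F_3$-algebra in which $(x-1)^4=0$ and $D(x,y)=0$ for $x,y\in Q$. Then the ideal generated by $Q'-1$ has vanishing $18$-th power.}

The hypotheses pass to quotient algebras. Let $\mathfrak r$ be the radical. For commuting $x,y$, the relation $D=0$ reads $(y-1)(x^3-1)=0$. So the elements $x^3-1$ with $x\in Q'$ generate an ideal of square zero, and we divide by it.

For $g\in Q$ and $c\in Q'$ we now have $(gc)^3=g^3\bar c$, where $\bar c=[c,g,g]$. Let $x=g$ or $x=gc'$ with $c'\in Q'$. Then $x$ and $x\bar c$ have the same cube. So $(x-1)(x^3-1)=0$, applied to both, gives $(\bar c-1)(x^3-1)=0$. Comparing the two choices of $x$,
\begin{equation}\label{eq:bar}
(\bar c-1)(\bar c'-1)=0 .
\end{equation}

Let $\fb$ be the ideal generated by $\gamma_3(Q)-1$. The right ideal $\fb^3$ is generated by the elements
\[
\phi=([y,g]-1)(c-1)(c'-1),\qquad g\in Q,\ y\in Q',\ c,c'\in\gamma_3(Q).
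\]
Modulo $\fb^3\mathfrak r$, they are additive in $y$, $c$ and $c'$. Suppose that $\fb^3\ne0$. Choose $\phi\notin\fb^3\mathfrak r$ in such a way that any further commutations of $y,c,c'$ with $g$ move it into $\fb^3\mathfrak r$. Consider
\begin{equation}\label{eq:diff}
D(gcc',y)-D(gc,y)-D(gc',y)+D(g,y)=0 .
\end{equation}
The elements $y_k$ do not depend on $c,c'$. The term $(1-y^x)(x-1)^3$ contributes nothing, by \eqref{eq:bar}. The terms with a factor $y_2-1$ or $y_3-1$ contribute elements of $\fb^3\mathfrak r$, by our choice. The remaining term $(1-y_1^x)(x^2-2x+1)$ contributes $-(4-2)\phi$. This contradiction shows that $\fb^3=0$, and we divide by $\fb$.

Now $Q'$ is central of exponent $3$, and $-D=(y^x-1)(x^3-1)+(y_1-1)(x-1)^2$. Let $\mathfrak a$ be the ideal generated by $Q'-1$. For $y,g\in Q$ and $c,c'\in Q'$, equation \eqref{eq:diff} gives $2([y,g]-1)(c-1)(c'-1)\in\mathfrak a^3\mathfrak r$. Hence $\mathfrak a^3=0$, and the claim follows.
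\end{proof}

\subsection{The prime five}

\begin{proposition}\label{prop:p5}
If $\gamma_8$ is a $5$-group, then $G$ has the maximal condition on verbal subgroups.
\end{proposition}
\begin{proof}
Let $M$ be an abelian normal section of exponent $5$. The group $M\rtimes G/C_G(M)$ is a section of $G\times G$, so it is $4$-Engel. It has exponent $5$, since $(g-1)^4$ kills $M$. By Theorem \ref{thm:quoted}(e), it satisfies all consequences of $[y,x,x,x,z]=1$ of sufficiently large weight. Take $y\in M$, or vary $x$ by an element of $M$, and use Lemma \ref{lem:rel}(a). We find that the linearisations of
\[
X^2Y+XYX+YX^2=0,\qquad X^2Y-3XYX+3YX^2=0
\]
may be applied anywhere in a long commutator of $L/5L$, provided that a letter follows. Let $U'$ be the $\F_5$-algebra defined by these relations, for Lie monomials of degree at most $2$. Let $V$ be the span of the letters. In large degrees, $L/5L$ is then a quotient of $E=V\otimes U'\otimes V$.

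The relations say that $X^2Y=YX^2=2XYX$. So $(a,b)=ab+ba$ is central in $U'$, and $ayb+bya=3(a,b)y$. This gives $\cyc(a,b)y=0$. Anticommuting with $z$, we obtain the Pl\"ucker relation $\cyc(a,b)(y,z)=0$. In particular $2(x,a)(x,b)=-(x,x)(a,b)$ and $(x,x)(x,a)=0$.

Modulo the pairings of letters, the letters anticommute and $([a,b],c)=4abc$ is central. So words of length $4$ vanish there. Thus $U'$ is spanned by words of length at most $3$, multiplied by pairings with pairwise disjoint supports. Put $\theta_i=(X_i,X_i)$, and let pairings of letters in $\Omega$ act only when their letters are new. Then Lemma \ref{lem:kruskal} shows that the submodules of $E$ satisfy the maximal condition.

The nilpotent quotients of $G$ are covered by Theorem \ref{thm:kras}, and a fixed power of $5$ kills $L_{\ge8}$. Let $\operatorname{gr}H$ denote the ideal of leading terms of a verbal subgroup $H$. It suffices to prove the maximal condition, in large degrees and for each $i$, for the subspaces
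\[
\{f\in L:5^if\in\operatorname{gr}H+5^{i+1}L\}/5L .
\]
They are invariant under permutations, deletions and $x_1\mapsto x_1^2$. By Theorem \ref{thm:quoted}(c), they are therefore determined by their components of degree $j=1,\dots,4$ in $x_1$. For letters $a,b\in\Omega$, they are also invariant under the derivation $x_1\mapsto[x_1,a,b]+[x_1,b,a]$. Indeed, it is induced by the endomorphism $x_1\mapsto x_1[x_1,a,b][x_1,b,a]$.

In $U'$ we have $[[X,a],b]+[[X,b],a]=(a,b)X$. So the derivation multiplies a term of $E$ by $j(a,b)$ if its last letter is not $x_1$. If the last letter is $x_1$, the same holds up to terms ending in $a$ or $b$. Let $E'\subseteq E$ be spanned by the terms which do not end in $x_1$. The preimage in $E$ of one of our components thus determines submodules of $E'$ and of $E/E'$. These stabilise along any ascending chain, and hence so does the chain.
\end{proof}

\subsection{Proof of the finite basis theorem}

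\begin{theorem}\label{thm:main}
Every variety of $4$-Engel groups is finitely based.
\end{theorem}
\begin{proof}Let $F$ be the free $4$-Engel group of countable rank. By Theorem \ref{thm:quoted}(a),(b), $\gamma_8(F)$ is the direct product of its Sylow subgroups for the primes $2$, $3$ and $5$. These are fully invariant. So $F$ is a subdirect product of three relatively free groups, one for each prime. They have the maximal condition on verbal subgroups by Propositions \ref{prop:p2}, \ref{prop:p3} and \ref{prop:p5} and Theorem \ref{thm:kras}. The lattice of verbal subgroups is modular, so $F$ has the maximal condition as well.
\end{proof}

\begin{remark}\label{rem:four}
By \cite{Qu}, the $4$-Engel law generates a minimal non-trivial verbal subgroup of the free group of exponent $4$ and countable rank. By modularity, Theorem \ref{thm:main} therefore implies the theorem of \cite{ZG}.
\end{remark}

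\section{Varieties of $5$-Engel groups}

Let $V$ be free abelian with basis $v_1,v_2,\dots$, and take coefficients in $\Z_{(3)}$. Consider the exterior algebra on four copies $\xi_0(V),\dots,\xi_3(V)$ of $V$. It contains the commutative ring $S=R^{\otimes4}$, where $R$ is the even part of the exterior algebra of $V$. Put $\eta_i=\xi_i(v)\xi_i(w)$, and let $e_k(v,w)$ be the elementary symmetric functions of $\eta_0,\dots,\eta_3$. The formula
\[
\rho(v\wedge w)=\prod_i(1+\eta_i)=\sum_ke_k(v,w)
\]
defines a homomorphism $\rho$ from the group ring of the abelian group $\bigwedge^2V$ to $S$. Let $S_0$ be its image.

\begin{lemma}\label{lem:conductor}
For every $n\ge1$, the element $3\prod_{i=1}^ne_3(v_{2i-1},v_{2i})$ lies in $S_0$.
\end{lemma}
\begin{proof}
Taking $\pm v\wedge w$ shows that $S_0$ contains $e_1+e_3$ and $e_2+e_4$. Define $4\times4$ matrices by $M(v,w)_{ij}=\xi_i(v)e_2(v,w)\xi_j(w)$. Terms of degree greater than $4$ in one vector vanish. Hence, for arbitrary vectors $u_i,w_i$ and with $u_{k+1}=u_1$,
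\[
\prod_{i=1}^k(e_2+e_4)(u_i,w_i)\,(e_1+e_3)(w_i,u_{i+1})=-\tr\bigl(M(u_1,w_1)\cdots M(u_k,w_k)\bigr).
\]
So the unital $S_0$-algebra $\mathcal M$ generated by these matrices has all its traces in $S_0$.

Let $\zeta(v)$ be the column of left partial derivatives of $\xi_0(v)\cdots\xi_3(v)$. Differentiating $\eta_0\eta_1\eta_2\eta_3$ gives
\[
e_3(v,w)=\zeta(w)^T\zeta(v),\qquad M(v,w)=e_3(v,w)\cdot1-\zeta(w)\zeta(v)^T .
\]
The next computation is multilinear in four columns $a,b,c,d$ of this kind. So we may treat their entries as commuting; the true formulas differ only by the signs of permutations. Write $(ab)=a^Tb$, $M_{ab}=(ab)-ab^T$ and $u_{ab}=(cd)M_{ab}$. Then
\[
M_{ad}M_{cb}=u_{ad}+u_{cb}-u_{ab}+(ab)(cd)-(ad)(cb),\qquad
\tr(M_{ad}M_{cb})=2(ad)(cb)+(ab)(cd).
\]
The scalar term on the left is a difference of two such traces. We work modulo these products and their traces. Then $u_{ab}\equiv u_{ad}+u_{cb}\equiv u_{cd}$ for every labelling. So $u_{ab}$ depends only on the pair partition $ab|cd$, and each of the three classes is twice each of the other two. This forces all three to vanish.

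By induction on the number of factors, $\mathcal M$ therefore contains every product of elements $e_3(v,w)$ with one matrix $M(v',w')$. Taking the trace and using $\tr M=3e_3$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:five}
There are continuum many varieties of $5$-Engel groups of exponent $9$. In particular, not all of them are finitely based.
\end{theorem}
\begin{proof}
Let $C_3$ permute $\xi_1,\xi_2,\xi_3$ cyclically. The map $a\mapsto a^{\otimes3}$ identifies $R/3R$ with the ring of invariants of $R^{\otimes3}$ modulo sums over $C_3$. Let $b\mapsto\bar b$ multiply the part of degree $2k$ of $R$ by $(-1)^k$. We obtain a ring homomorphism
\[
\pi:S^{C_3}\to R/3R,\qquad b\otimes a^{\otimes3}\mapsto\bar ba,
\]
which commutes with the endomorphisms of $V$. It satisfies $\pi\rho(v\wedge w)=(1-vw)(1+vw)=1$ and $\pi(e_3(v,w))=vw$.

On the ideal $\rho^{-1}(3S)$, define $\psi(f)=\pi(\rho(f)/3)$. This map commutes with the endomorphisms of $V$, and $\psi(fg)=\psi(f)$ for group elements $g$. By Lemma \ref{lem:conductor}, there are elements $f_n$ of this ideal with $\psi(f_n)=v_1\cdots v_{2n}$. The ideal also contains $3$, and $g^3-1$ for $g=v\wedge w$. Their images under $\psi$ have degree at most $2$.

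For $\Theta\subseteq\{2,3,\dots\}$, let $\mathfrak a_\Theta$ be the ideal of the group algebra $\F_3[\bigwedge^2(V/3V)]$ generated by all endomorphic images of the $f_n$ with $n\in\Theta$. The component of $\psi$ of degree $2n$ shows that, for $n\ge2$, we have $f_n\in\mathfrak a_\Theta$ if and only if $n\in\Theta$.

Let $Q$ be the free group of class $2$ and exponent $3$ on $x_1,x_2,\dots$. Its commutator subgroup is $Q'=\bigwedge^2(V/3V)$. Put
\[
M_\Theta=\F_3Q/\mathfrak a_\Theta\F_3Q,\qquad G_\Theta=M_\Theta\rtimes Q .
\]
This group has exponent dividing $9$. It is $5$-Engel, because $[y,x,x]\in M_\Theta$ and $(x-1)^3=0$ on $M_\Theta$.

Read $v_i\wedge v_j$ as a commutator of two variables, and consider the law $[z_1,z_2,z_3]^{f_n}=1$. It holds in $G_\Theta$ if $n\in\Theta$. Conversely, $(x_1-1)(x_2-1)\in M_\Theta$ is a value of $[z_1,z_2,z_3]$, and $\F_3Q$ is free over $\F_3Q'$. So the law implies $f_n\in\mathfrak a_\Theta$. Hence the groups $G_\Theta$ generate pairwise different varieties.
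\end{proof}

\end{document}
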